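\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Ga}{\Gamma}
\newcommand{\hG}{\widehat\Gamma}
\newcommand{\mfa}{\mathfrak A}
\newcommand{\mfh}{\mathfrak h}
\newcommand{\hil}{\mathcal H}
\newcommand{\Om}{\Omega}
\newcommand{\Si}{\Sigma}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Ran}{\operatorname{Ran}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\inc}{\mathrm{in}}
\newcommand{\e}{\mathrm e}
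\renewcommand{\i}{\mathrm i}

\title{Energy ordering and Haag-Ruelle scattering theory\\
for gapped quantum spin systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bachmann, Dybalski and Naaijkens on
wave operators for translation invariant gapped quantum spin systems with an
isolated mass shell. We also remove their assumption that the shell is regular
or pseudo-relativistic. To obtain the Fock space structure of scattering
states, we cut the creation operators into pieces with a small spread of energy
and velocity, and contract the most energetic piece first. The spectral gap
then does the work previously done by clustering, stationary phase, energy
bounds and double commutators. The Lieb-Robinson bound is the only result on
spin systems that we quote.
\end{abstract}

\section{Introduction}

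The low-lying excitations of a quantum magnet often behave like particles: they
travel through the lattice, collide and separate again. The theory of Haag and
Ruelle \cite{Ha58,Ru62} describes such processes without reference to a free
Hamiltonian. Bachmann, Dybalski and Naaijkens \cite{BDN} carried it over from
relativistic quantum field theory to gapped spin systems. Their main theorem
says that an isolated mass shell $\mfh=\{(\Si(p),p)\}$ in the energy-momentum
spectrum $\Sp U$ gives rise to unique wave operators, provided that $\mfh$ is
\emph{pseudo-relativistic}, $(\mfh-\mfh)\cap\Sp U=\{0\}$, or \emph{regular},
$\det D^2\Si\neq0$ almost everywhere. Here we give a shorter proof, which needs
neither condition.

Let us recall the construction. One has operators $b_t$ which create a
time-independent single-particle vector from the ground state vector $\Om$. Two
such operators commute asymptotically if their particles have different
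velocities. By Cook's method the vectors $b_{1,t}\cdots b_{n,t}\Om$ then
converge as $t\to\infty$. The real work is to show that the limits have the
scalar products of a Fock space. For this one moves an annihilation operator
$c_t^*$ to the right and tries to use the relation
\begin{equation}\label{eq:intro}
c_t^*\,b_t\,\Om\in\C\Om .
\end{equation}
For pseudo-relativistic shells, \eqref{eq:intro} follows from conservation of
energy and momentum. For regular shells it is proved in \cite{BDN} up to an
error $O(t^{-d/2})$, by exponential clustering, an estimate of a four-point
function and stationary phase. This error is then controlled by Buchholz's
energy bound \cite{Bu90}. In both cases double commutators have to be estimated
as well.

Our observation is that \eqref{eq:intro} is not needed for all pairs $b,c$.
Suppose that $c$ carries at least as much energy as $b$, up to half the spectral
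gap. Then $c_t^*b_t\Om$ has energy below the gap, so \eqref{eq:intro} holds
exactly, whatever the shape of $\mfh$. We can always arrange to be in this
situation. Indeed, by a partition of unity all operators in the scalar product
may be given a small spread of energy. As scattering states are symmetric and
the scalar product is Hermitian, the most energetic one may be taken to be the
first annihilation operator. The same partition makes the spread of velocities
small. This operator then commutes asymptotically with all creation operators
but one, and no double commutators arise. Thus one short induction
(Theorem~\ref{thm:Fock}) replaces both cases and all the tools just listed. The
existence and uniqueness of the wave operators follow in
Theorem~\ref{thm:main}.

We now relate this to earlier work. The framework and the overall plan are those
of \cite{BDN}, but we use none of the results proved there. The convergence
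proof for disjoint velocities is the classical one, see \cite{He65,Ar99}. Almost
local observables were introduced in \cite{AH67}; for spin systems they are due
to Schmitz (see \cite{BDN}) and to \cite{BDN}. The absolute continuity argument
in Lemma~\ref{lem:one} comes from \cite{BF82} and was adapted to lattices in
\cite{BDN}. As for the Fock structure, the earlier lattice theories
\cite{BaF91,Ya04} rely on clustering, and so do the recent relativistic
expositions \cite{BD,HPR}. The shortest proofs known to us use the
pseudo-relativistic property to get \eqref{eq:intro} for all pairs, as in the
first case of \cite{BDN}; this property is also assumed in the sequel
\cite{Dy18}. Closest in spirit to our induction is Duell's wedge-local theory
\cite{Du18}, where operators are paired off according to an ordering of their
velocities, and \eqref{eq:intro} again comes from the shape of the mass
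hyperboloid. To our knowledge the ordering by energy is new.

Section~\ref{sec:frame} fixes the setting, and Section~\ref{sec:aloc} contains
two lemmas on smeared observables. The theorem is proved in
Section~\ref{sec:scatt}, and Section~\ref{sec:outlook} comments on what remains
open. The appendix settles a point about the definition of an isolated shell
which is passed over in \cite{BDN}. It is not needed if `isolated' has its usual
topological meaning. Numbered references to \cite{BDN} are to the arXiv text.

\section{Framework and preliminaries}\label{sec:frame}

\subsection{Spin systems and the Lieb-Robinson bound}

Let $\Ga=\mathbb Z^d$ and $\hG=\R^d/2\pi\mathbb Z^d$, and let $Z^r$ be the ball
$\{x\in\Ga : |x|\le r\}$. A finite set $\Lambda\subset\Ga$ carries the algebra
$\mfa(\Lambda)=\bigotimes_{x\in\Lambda}M_\ell(\C)$. Elements of these algebras
are called local, and their norm closure $\mfa$ carries the lattice translations
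$\tau_x$. We fix a translation invariant interaction
$\Phi(X)=\Phi(X)^*\in\mfa(X)$ such that $\sum_{X\ni 0,x}\|\Phi(X)\|$ decays
exponentially in $|x|$. The symbol $O(r^{-\infty})$ stands for a term whose norm
is $O(r^{-N})$ for every $N$.

\begin{theorem}[\cite{LR72,NOS06}]\label{thm:LR}
The finite volume dynamics defined by $\Phi$ converge to a strongly continuous
group $\tau_t$ of automorphisms of $\mfa$. There are $C,\lambda,v>0$ such that
for all $A\in\mfa(\Lambda_1)$, $B\in\mfa(\Lambda_2)$ and $t\in\R$,
\[
\|[\tau_t(A),B]\|\le C\,\|A\|\,\|B\|\min(|\Lambda_1|,|\Lambda_2|)\,
\e^{\lambda(v|t|-\dist(\Lambda_1,\Lambda_2))}.
\]
\end{theorem}

As $\Phi$ is translation invariant, $\tau_{(t,x)}:=\tau_t\circ\tau_x$ is an
action of $\R\times\Ga$.

\subsection{Ground states}

Let $\omega$ be a translation invariant ground state, with GNS space $\hil$ and
cyclic vector $\Om$. The algebra $\mfa$ is simple, so we identify it with its
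image on $\hil$. For $y=(t,x)\in\R\times\Ga$ and $q=(E,p)\in\R\times\hG$ we put
$qy:=Et-px$ and $\int dy:=\sum_x\int dt$. The automorphisms $\tau_y$ are
implemented by unitaries
\[
U(y)=\int \e^{\i qy}\,dP(q),\qquad U(y)\Om=\Om .
\]
The support $\Sp U$ of the spectral measure $P$ lies in $[0,\infty)\times\hG$.
For a function $F$ we write $P(F):=\int F\,dP$.

\section{Arveson spectrum and almost local observables}\label{sec:aloc}

\subsection{Smearing and energy-momentum transfer}

For $A\in\mfa$ and $F\in C_0^\infty(\R\times\hG)$ we set
\[
A[F]:=\int dy\,\check F(y)\,\tau_y(A),\qquad
\check F(y):=(2\pi)^{-d-1}\int dq\,\e^{-\i qy}F(q).
\]
The function $\check F$ decays rapidly, and $F\mapsto A[F]$ is an $\mfa$-valued
distribution. Its support is the Arveson spectrum $\Sp_A\tau$. Part (c) below is
the one case of the energy-momentum transfer relation \cite{Arv82} that we need.

\begin{lemma}\label{lem:smear}
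Let $A,A_1,A_2\in\mfa$ and $F,G,F_1,F_2\in C_0^\infty(\R\times\hG)$.
\begin{enumerate}
\item[(a)] With $F^\dagger(q):=\overline{F(-q)}$,
\[
A[F]\Om=P(F)A\Om,\quad \tau_y(A[F])=A[\e^{\i qy}F],\quad
A[F][G]=A[FG],\quad A[F]^*=A^*[F^\dagger].
\]
In particular $A[F]^*\Om=0$ if $\supp F\subset(0,\infty)\times\hG$.
\item[(b)] For open $\mathcal O\subset\R\times\hG$, the vectors $A[F]\Om$ with
$A$ local and $F\in C_0^\infty(\mathcal O)$ span a dense subspace of
$P(\mathcal O)\hil$.
\item[(c)] $A_1[F_1]A_2[F_2]\Om\in P(\supp F_1+\supp F_2)\hil$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from the inversion formula
$F(q)=\int dy\,\e^{\i qy}\check F(y)$ and positivity of the energy. For (b), let
$F$ increase to the indicator function of $\mathcal O$ and use cyclicity of
$\Om$. For (c), let $G$ vanish on $\supp F_1+\supp F_2$. Since
$P(G)=\int dy\,\check G(y)U(y)$,
\[
P(G)A_1[F_1]A_2[F_2]\Om=\iint dy_1dy_2\,k(y_1,y_2)\,
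\tau_{y_1}(A_1)\tau_{y_2}(A_2)\Om,
\]
where $k(y_1,y_2)=\int dy\,\check G(y)\check F_1(y_1-y)\check F_2(y_2-y)$. The
Fourier transform of $k$ is $G(q_1+q_2)F_1(q_1)F_2(q_2)=0$.
\end{proof}

\subsection{Almost local observables}

We call $A\in\mfa$ \emph{almost local} if $A=A_r+O(r^{-\infty})$ for some
$A_r\in\mfa(Z^r)$. The averaging trick in the next proof is that of
\cite{BHV06}.

\begin{lemma}\label{lem:aloc}
Let $A,A'$ be almost local and $F\in C_0^\infty(\R\times\hG)$. Then
\begin{enumerate}
\item[(a)] $[A,\tau_x(A')]=O(|x|^{-\infty})$ for $x\in\Ga$,
\item[(b)] $A[F]$ is almost local.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), replace $A,A'$ by $A_r,A'_r$ with $r=|x|/3$. For (b), let
$\varepsilon_z$ be the supremum of $\|[A[F],u]\|$ over the unitaries $u$ at the
site $z$, and put $r=|z|/4$. Then
\[
A[F]=\sum_{|x|\le r}\int_{v|t|\le r}dt\,\check F(t,x)\,\tau_t(\tau_x(A_r))
+O(r^{-\infty}).
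\]
Here $\tau_x(A_r)\in\mfa(Z^{2r})$, so by Theorem~\ref{thm:LR} the integral
commutes with $u$ up to $O(\e^{-\lambda r})$. Hence
$\varepsilon_z=O(|z|^{-\infty})$. The Haar average $\Pi_z(X):=\int uXu^*du$ is
the normalized partial trace at $z$. It is a contraction, and it moves $A[F]$ by
at most $\varepsilon_z$. Applying the $\Pi_z$ with $|z|>r$ one after another, we
obtain in the limit an element of $\mfa(Z^r)$. Its distance from $A[F]$ is at
most $\sum_{|z|>r}\varepsilon_z=O(r^{-\infty})$.
\end{proof}

\section{Scattering theory}\label{sec:scatt}

Throughout this section we make three \textbf{standing assumptions}.
\begin{enumerate}
\item Zero is an isolated simple eigenvalue of the Hamiltonian. That is,
$P([0,\gamma)\times\hG)\hil=\C\Om$ for some $\gamma>0$.
\item $\Sp U$ contains a \emph{mass shell} $\mfh=\{(\Si(p),p):p\in\Delta\}$.
Here $\Delta\subset\hG$ is open, $\Si\in C^\infty(\Delta)$ is real, and the
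Hessian matrix $D^2\Si(p)$ is not the zero matrix for almost every $p$.
\item The shell is \emph{isolated}: for almost every $p\in\Delta$, some
neighbourhood of $(\Si(p),p)$ meets $\Sp U$ only in $\mfh$.
\end{enumerate}
These are the assumptions of \cite[Section~4]{BDN} without the requirement that
$\mfh$ be regular or pseudo-relativistic. Isolation is defined there at each
fixed momentum, but it is used in \cite[Lemma~4.15]{BDN} as a statement about
neighbourhoods. Assumption~3 covers both meanings, the first one by
Appendix~\ref{app}. For a variant of Assumption~1 see Remark~\ref{rem:gap}. Note
that $\Si\ge\gamma$, because $\mfh$ has no isolated points.

\subsection{Single-particle subspace}

The single-particle subspace is $\hil_\mfh:=P(\mfh)\hil$. Assumption~3 and the
condition on the Hessian enter only through the following lemma.

\begin{lemma}\label{lem:one}
\begin{enumerate}
\item[(a)] $P(\mfh)=P(\mathcal O)$ for an open set
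$\mathcal O\subset(0,\infty)\times\Delta$ with $\mathcal O\cap\Sp U\subset\mfh$.
\item[(b)] $P(\{(\Si(p),p):\nabla\Si(p)=w\})=0$ for each $w\in\R^d$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $B=A[F]$ with $A$ local and $\supp F\subset(0,\infty)\times\hG$. As
$B^*\Om=0$, the momentum distribution of $B\Om$ has the Fourier coefficients
\[
\langle B\Om,U(0,x)B\Om\rangle=\omega([B^*,\tau_x(B)]).
\]
They are summable by Lemma~\ref{lem:aloc}, so this distribution has a density.
Lemma~\ref{lem:smear}(b) now gives $P((0,\infty)\times N)=0$ for each Lebesgue
null set $N\subset\hG$.

For (a), take $\mathcal O$ to be the complement of
$\overline{\Sp U\setminus\mfh}$ in $(0,\infty)\times\Delta$. By Assumption~3,
$\mfh\setminus\mathcal O$ lies over a null set. For (b), a point with
$\nabla\Si=w$ and $D^2\Si\ne0$ belongs to one of the $d$ smooth hypersurfaces
$\{\partial_j\Si=w_j,\ \nabla\partial_j\Si\ne0\}$. Hence $\{\nabla\Si=w\}$ is a
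null set.
\end{proof}

\subsection{Haag-Ruelle creation operators}

\begin{definition}
A \emph{packet} is a pair $b=(A,F)$, with $A$ almost local and
$F\in C_0^\infty((0,\infty)\times\Delta)$, such that
$\Psi_b:=A[F]\Om\in\hil_\mfh$. Its \emph{Haag-Ruelle creation operator} and its
\emph{velocity support} are
\[
b_t:=A\big[\e^{\i t(E-\Si(p))}F\big],\qquad
V(b):=\{\nabla\Si(p):(E,p)\in\supp F\}.
\]
Packets $b_1,\dots,b_n$ are \emph{separated} if the sets $V(b_i)$ are pairwise
disjoint.
\end{definition}

If $\chi$ is a smooth function on $(0,\infty)\times\Delta$, then
$\chi b:=(A,\chi F)$ is a packet with $\Psi_{\chi b}=P(\chi)\Psi_b$ and
$V(\chi b)\subset V(b)$. The map $t\mapsto b_t$ is differentiable in norm, and
its derivative is $\dot b_t$, where $\dot b:=\i(E-\Si(p))b$. Since $E=\Si(p)$ on
$\mfh$, Lemma~\ref{lem:smear}(a) gives
\begin{equation}\label{eq:vac}
b_t\Om=\Psi_b,\qquad \dot b_t\Om=0,\qquad b_t^*\Om=0 .
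\end{equation}
The same lemma shows that for any $\widehat g\in C_0^\infty(\Delta)$,
\begin{equation}\label{eq:wave}
A\big[\e^{\i t(E-\Si)}\widehat gF\big]=\sum_{x}g_t(x)\,\tau_{(t,x)}(A[F]),
\qquad g_t(x):=\int\frac{dp}{(2\pi)^d}\,\e^{\i px-\i t\Si(p)}\widehat g(p).
\end{equation}

\begin{remark}\label{rem:compare}
The operators of \cite{BDN} are $\sum_xg_t(x)\tau_{(t,x)}(B)$, where $B$ is
almost local, $\Sp_B\tau\subset(0,\infty)\times\hG$ is compact and
$\Sp_B\tau\cap\Sp U\subset\mfh$. We have $B=B[\phi]$ if
$\phi(E)\in C_0^\infty((0,\infty))$ equals one near $\Sp_B\tau$. So by
\eqref{eq:wave} these are the operators $b_t$ with $b=(B,\phi\widehat g)$, and
the velocity supports agree. Conversely, if $\supp F\cap\Sp U\subset\mfh$, then
$b_t$ has the above form with $B=A[F]$ and with a velocity support arbitrarily
close to $V(b)$.
\end{remark}

\begin{proposition}\label{prop:comm}
Let $b,c$ be packets. Then $\|b_t\|=O(|t|^d)$ as $|t|\to\infty$. If
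$V(b)\cap V(c)=\emptyset$, then $[b_t,c_t]$ and $[b_t^*,c_t]$ are
$O(|t|^{-\infty})$.
\end{proposition}

\begin{proof}
Fix $\delta>0$. Choose $\widehat g$ with $\widehat gF=F$ such that $\nabla\Si$
stays within $\delta$ of $V(b)$ on $\supp\widehat g$. The set
$X_t(b):=\{x\in\Ga:\dist(x/t,V(b))\le2\delta\}$ has $O(|t|^d)$ points. For
$x\notin X_t(b)$, the gradient $x-t\nabla\Si(p)$ of the phase in \eqref{eq:wave}
has length at least a constant times $|x|+|t|$ on $\supp\widehat g$. Repeated
integration by parts on the torus then gives $g_t(x)=O((|x|+|t|)^{-\infty})$.
Thus
\[
b_t=\sum_{x\in X_t(b)}g_t(x)\,\tau_{(t,x)}(A[F])+O(|t|^{-\infty}),
\qquad \sup_{t,x}|g_t(x)|<\infty,
\]
which proves the norm bound. Now take $5\delta\le\dist(V(b),V(c))$ and treat $c$
in the same way. The sets $X_t(b)$ and $X_t(c)$ are at least $\delta|t|$ apart.
Up to $O(|t|^{-\infty})$, each commutator is therefore a sum of $O(|t|^{2d})$
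terms, which are uniformly $O(|t|^{-\infty})$ by Lemma~\ref{lem:aloc}.
\end{proof}

Consequently, in a product of Haag-Ruelle operators and their adjoints,
\emph{neighbours with disjoint velocity supports can be interchanged at the cost
of $O(|t|^{-\infty})$.}

\subsection{Scattering states and their scalar products}

We discuss $t\to\infty$. The proofs for $t\to-\infty$ are the same.

\begin{theorem}\label{thm:exist}
If $b_1,\dots,b_n$ are separated packets, then the scattering state
\[
\Psi^\out(b_1,\dots,b_n):=\lim_{t\to\infty}b_{1,t}\cdots b_{n,t}\Om
\]
exists and is symmetric in $b_1,\dots,b_n$.
\end{theorem}

\begin{proof}
The time derivative of the product is
$\sum_i b_{1,t}\cdots\dot b_{i,t}\cdots b_{n,t}\Om$. Move $\dot b_{i,t}$ to the
right until it annihilates $\Om$. By Proposition~\ref{prop:comm} the derivative
is $O(t^{-\infty})$, hence integrable. The same proposition allows us to reorder
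the factors in the limit.
\end{proof}

For $n=0$ the scattering state is $\Om$. We come to the central result.

\begin{theorem}\label{thm:Fock}
Let $c_1,\dots,c_m$ and $b_1,\dots,b_n$ be two families of separated packets.
Then
\begin{equation}\label{eq:Fock}
\big\langle\Psi^\out(c_1,\dots,c_m),\Psi^\out(b_1,\dots,b_n)\big\rangle
=\delta_{mn}\sum_{\sigma\in S_n}\prod_{i=1}^n
\langle\Psi_{c_i},\Psi_{b_{\sigma(i)}}\rangle .
\end{equation}
\end{theorem}

\begin{proof}
We use induction on $m+n$. If $m=0$ or $n=0$, the claim follows from
$b_t^*\Om=c_t^*\Om=0$. Let $m,n\ge1$, and choose $\delta>0$ such that the
velocity supports within each family are at least $\delta$ apart.

Both sides of \eqref{eq:Fock} are additive when a packet $b$ is split into
packets $\chi_ab$ by a finite smooth partition of unity on $\supp F$. We may
therefore assume that each of the $m+n$ packets $b=(A,F)$ satisfies
\[
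\operatorname{diam}V(b)<\delta,\qquad
\supp F\subset[e(b)-\gamma/2,\,e(b)]\times\Delta
\]
for some number $e(b)$. Among all these packets pick one for which $e$ is
largest. Complex conjugation of \eqref{eq:Fock} exchanges the two families, and
both sides are symmetric within each family. So we may assume that this packet
is $c_1$. The set $V(c_1)$ meets at most one of the sets $V(b_k)$, and we
relabel so that it is disjoint from $V(b_1),\dots,V(b_{n-1})$.

By Lemma~\ref{lem:smear}(a),(c), the vector $c_{1,t}^*b_{n,t}\Om$ has energy at
most $e(b_n)-e(c_1)+\gamma/2<\gamma$. It is thus a multiple of $\Om$, and
\eqref{eq:vac} identifies the factor:
\begin{equation}\label{eq:key}
c_{1,t}^*b_{n,t}\Om=\langle\Psi_{c_1},\Psi_{b_n}\rangle\,\Om .
\end{equation}
Moving $c_{1,t}^*$ past the first $n-1$ creation operators, we get
\[
c_{1,t}^*\,b_{1,t}\cdots b_{n,t}\Om
=\langle\Psi_{c_1},\Psi_{b_n}\rangle\,b_{1,t}\cdots b_{n-1,t}\Om+O(t^{-\infty}).
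\]
Take the scalar product with $c_{2,t}\cdots c_{m,t}\Om$ and let $t\to\infty$.
This shows that the left side of \eqref{eq:Fock} equals
\[
\langle\Psi_{c_1},\Psi_{b_n}\rangle\,
\big\langle\Psi^\out(c_2,\dots,c_m),\Psi^\out(b_1,\dots,b_{n-1})\big\rangle .
\]
The right side obeys the same recursion. Indeed, for $k<n$ the vectors
$\Psi_{c_1}$ and $\Psi_{b_k}$ have disjoint spectral supports and are
orthogonal.
\end{proof}

By \eqref{eq:Fock}, two scattering states built from the same vectors
$\Psi_{b_1},\dots,\Psi_{b_n}$ are at distance zero. Hence a scattering state
depends only on these vectors.

\begin{remark}\label{rem:gap}
For a pseudo-relativistic shell with $\Si>0$, the argument of \cite{BDN} uses
Assumption~1 only in a weaker form: the point $(0,0)$ is isolated in $\Sp U$ and
has eigenspace $\C\Om$. This case is covered too, since the gap served only to
give $\Si>0$ and \eqref{eq:key}. Let $K$ be the compact part of $\mfh$ lying in
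the supports of the given packets. Pieces whose support misses $K$ contribute
zero to both sides of \eqref{eq:Fock}. The set $K-K$ has positive distance from
$\Sp U\setminus\{0\}$. So for a fine enough partition, Lemma~\ref{lem:smear}(c)
gives \eqref{eq:key} for every pair of the remaining pieces.
\end{remark}

\subsection{Wave operators and the $S$-matrix}

Let $\mathcal F$ be the symmetric Fock space over $\hil_\mfh$, with vacuum
$\Om_0$ and creation operators $a^*$. Let $U_{\mathcal F}$ be the second
quantization of the restriction of $U$ to $\hil_\mfh$.

\begin{theorem}\label{thm:main}
Under the standing assumptions there is a unique isometry
$W^\out:\mathcal F\to\hil$ such that
\begin{equation}\label{eq:W}
W^\out a^*(\Psi_{b_1})\cdots a^*(\Psi_{b_n})\Om_0=\Psi^\out(b_1,\dots,b_n)
\end{equation}
for all $n\ge0$ and all separated packets $b_1,\dots,b_n$. It satisfies
$U(y)W^\out=W^\out U_{\mathcal F}(y)$ for all $y\in\R\times\Ga$. It is already
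determined by \eqref{eq:W} for the creation operators of \cite{BDN}. The same
holds for $W^\inc$, defined by the limit $t\to-\infty$. In particular the
$S$-matrix $S=(W^\out)^*W^\inc$ exists and is unique.
\end{theorem}

\begin{proof}
The right side of \eqref{eq:Fock} is the scalar product of the corresponding
vectors in $\mathcal F$. Hence \eqref{eq:W} defines an isometry on their linear
span. Symmetrizing in Lemma~\ref{lem:dense} below, we see that this span is
dense, so the isometry extends uniquely to $\mathcal F$. The packets in that
lemma satisfy $\supp F\cap\Sp U\subset\mfh$. By Remark~\ref{rem:compare} they
give operators of the kind used in \cite{BDN}. Finally,
$U(y)b_tU(y)^*=(\e^{\i qy}b)_t$ and $\Psi_{\e^{\i qy}b}=U(y)\Psi_b$, which gives
the intertwining relation.
\end{proof}

\begin{lemma}\label{lem:dense}
Let $\mathcal O$ be as in Lemma~\ref{lem:one}. The vectors
$\Psi_{b_1}\otimes\dots\otimes\Psi_{b_n}$, with $b_i=(A_i,F_i)$ separated and
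$\supp F_i\subset\mathcal O$, span a dense subspace of $\hil_\mfh^{\otimes n}$.
\end{lemma}

\begin{proof}
Without the word `separated' this follows from Lemma~\ref{lem:smear}(b). So let
$b_1,\dots,b_n$ be arbitrary packets supported in $\mathcal O$. Let $\nu_i$ be
the spectral distribution of the velocity $\nabla\Si(p)$ in the vector
$\Psi_{b_i}$. It has no atoms by Lemma~\ref{lem:one}(b). Choose a finite smooth
partition of unity $\chi_a\ge0$ on $\bigcup_iV(b_i)\subset\R^d$, with supports
of diameter at most $\varepsilon$. Let $\sum'$ run over those $(a_1,\dots,a_n)$
for which the $\chi_{a_i}$ have pairwise disjoint supports, and put
\[
\Xi_\varepsilon:={\sum}'\,\Psi_{\chi_{a_1}(\nabla\Si)b_1}\otimes\dots\otimes
\Psi_{\chi_{a_n}(\nabla\Si)b_n}.
\]
Each term involves separated packets. For $w_i\in V(b_i)$, the function
$\sum'\chi_{a_1}(w_1)\cdots\chi_{a_n}(w_n)$ takes values in $[0,1]$, and it
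equals one if all $|w_i-w_j|$ with $i\ne j$ exceed $2\varepsilon$. Therefore
\[
\|\Psi_{b_1}\otimes\dots\otimes\Psi_{b_n}-\Xi_\varepsilon\|^2
\le(\nu_1\times\dots\times\nu_n)
\big\{|w_i-w_j|\le2\varepsilon\text{ for some }i\ne j\big\}.
\]
As $\varepsilon\to0$ the right side tends to the measure of the diagonals
$\{w_i=w_j\}$, which is zero by Fubini's theorem.
\end{proof}

\section{Outlook}\label{sec:outlook}

Theorem~\ref{thm:main} applies to every isolated band $\Si$ which is
real-analytic and non-constant on $\hG$, however wide it is compared to the gap
and whether or not it has flat directions. It says nothing about the ranges of
the wave operators. The operator $S$ is a contraction commuting with
$U_{\mathcal F}$, and it is isometric exactly when
$\Ran W^\inc\subset\Ran W^\out$. Although $S$ is called an isometry in
\cite[Definition~4.12]{BDN}, this inclusion is not proved there, and we do not
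claim it. It belongs to the problem of asymptotic completeness, for which see
\cite{Dy18}.

\appendix
\section{Isolation at fixed momentum}\label{app}

The wording of \cite[Definition~4.1]{BDN} allows other parts of the spectrum to
accumulate at $\mfh$ from nearby momenta, as happens when two bands cross. We
show that this occurs only over a null set, so that Theorem~\ref{thm:main} also
holds under the literal wording. We use the analyticity of retarded functions,
which is familiar from field theory; for lattices see \cite{CHH}.

\begin{proposition}
Let Assumptions 1 and 2 hold, or just Assumption 2 with $\Si>0$. Suppose that
$(\Si(p),p)$ is isolated in $\Sp U\cap(\R\times\{p\})$ for every $p\in\Delta$.
Then Assumption 3 holds.
\end{proposition}

We need the edge-of-the-wedge theorem \cite[Theorem~2-16]{SW}. Let
$N\subset\R^k$ be open and $\mathcal C\subset\R^k$ an open convex cone. Let
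$R_\pm$ be holomorphic on the part of $\R^k\pm\i\mathcal C$ lying in a complex
neighbourhood of $N$, with the same distributional boundary value on $N$. Then
$R_+$ and $R_-$ have a common holomorphic continuation to a complex
neighbourhood of $N$.

\begin{proof}
Consider boxes $Q=(\alpha,\beta)\times D$, where $\alpha>0$, $D$ is an open ball
with $\overline D\subset\Delta$, $\alpha<\Si<\beta$ on $D$, and
$\{\alpha,\beta\}\times\overline D$ misses $\Sp U$. Let $Y_Q$ be the Borel set
of those $p\in D$ over which $Q\cap\Sp U$ is a single point. By the hypothesis,
and since $\Sp U$ is closed, the sets $Y_Q$ of the boxes with rational data
cover $\Delta$. It is thus enough to verify Assumption~3 on $D$ when $Y_Q$ has
positive measure.

For local $A$ let $\mu_A$ be the spectral measure of $A\Om$. We first show that
for $k=0,1,2$ the projection of $E^k1_Q\mu_A$ to $D$ has a real-analytic density
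$m_k^A$. Write
\[
f(y):=\omega([A^*,\tau_y(A)])=\int\e^{\i qy}d\rho(q),\qquad
\rho(X):=\mu_A(X)-\mu_{A^*}(-X).
\]
Note that $\rho=\mu_A$ on $\{E>0\}$. As $f$ is bounded, Theorem~\ref{thm:LR}
gives $|f(t,x)|\le C\e^{\kappa(v|t|-|x|)}$ for all $\kappa\in[0,\lambda]$. Hence
\[
R_\pm(z,p):=\frac{\i}{(2\pi)^d}\sum_x\int_0^{\mp\infty}dt\,
\e^{-\i zt+\i px}f(t,x)
\]
is holomorphic for $\pm\Im z>v|\Im p|$, $|\Im p|<\lambda$, and there the
integrand is bounded by $C$. By dominated convergence, $R_\pm$ have
distributional boundary values, and these differ by $2\pi\i\rho$. As $\rho$
vanishes near $\{\alpha,\beta\}\times\overline D$, the two functions join there
to one holomorphic function $R$. For non-real $z$ and
$\varphi\in C_0^\infty(D)$ we have
\[
\int\varphi(p)R(z,p)\,dp=\int\frac{\varphi(p)}{z-E}\,d\rho(E,p).
\]
So by Cauchy's formula the density is
$m_k^A(p)=(2\pi\i)^{-1}\oint z^kR(z,p)\,dz$, taken over the circle with diameter
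$[\alpha,\beta]$. This function is real-analytic on $D$.

Since $P(Q)\ne0$, there is a local $A_0$ for which $n_0:=m_0^{A_0}$ does not
vanish identically. Put $n_1:=m_1^{A_0}$. For every local $A$ we have
$m_k^A=\Si^km_0^A$ almost everywhere on $Y_Q$. The real-analytic function
\[
n_0^2\,m_2^A-2n_0n_1\,m_1^A+n_1^2\,m_0^A
\]
thus vanishes on a set of positive measure, hence on all of $D$. This means that
$\int_Q(n_0(p)E-n_1(p))^2d\mu_A=0$. By cyclicity of $\Om$, we get
$n_0(p)E=n_1(p)$ on $Q\cap\Sp U$. Over each $p$ with $n_0(p)\ne0$, the only
point of $Q\cap\Sp U$ is therefore $(\Si(p),p)$. These $p$ form an open subset
of $D$ of full measure.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{Ar99} H. Araki, \emph{Mathematical Theory of Quantum Fields}, Oxford
University Press, 1999.

\bibitem{AH67} H. Araki and R. Haag, Collision cross sections in terms of local
observables, \emph{Commun. Math. Phys.} \textbf{4} (1967), 77--91.

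\bibitem{Arv82} W. Arveson, The harmonic analysis of automorphism groups,
\emph{Proc. Sympos. Pure Math.} \textbf{38}, Part 1 (1982), 199--269.

\bibitem{BDN} S. Bachmann, W. Dybalski and P. Naaijkens, Lieb-Robinson bounds,
Arveson spectrum and Haag-Ruelle scattering theory for gapped quantum spin
systems, \emph{Ann. Henri Poincar\'e} \textbf{17} (2016), 1737--1791;
arXiv:1412.2970.

\bibitem{BaF91} J. C. A. Barata and K. Fredenhagen, Particle scattering in
Euclidean lattice field theories, \emph{Commun. Math. Phys.} \textbf{138}
(1991), 507--519.

\bibitem{BHV06} S. Bravyi, M. B. Hastings and F. Verstraete, Lieb-Robinson
bounds and the generation of correlations and topological quantum order,
\emph{Phys. Rev. Lett.} \textbf{97} (2006), 050401.

\bibitem{Bu90} D. Buchholz, Harmonic analysis of local operators,
\emph{Commun. Math. Phys.} \textbf{129} (1990), 631--641.

\bibitem{BD} D. Buchholz and W. Dybalski, Scattering in relativistic quantum
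field theory: basic concepts, tools, and results, arXiv:math-ph/0509047.

\bibitem{BF82} D. Buchholz and K. Fredenhagen, Locality and the structure of
particle states, \emph{Commun. Math. Phys.} \textbf{84} (1982), 1--54.

\bibitem{CHH} S. D. Chowdhury, A. Hebbar and S. A. Hartnoll, Lieb-Robinson
causality and non-Fermi liquids, \emph{Phys. Rev. B} \textbf{113} (2026),
245125; arXiv:2510.18950.

\bibitem{Du18} M. Duell, $N$-particle scattering in relativistic wedge-local
quantum field theory, \emph{Commun. Math. Phys.} \textbf{364} (2018), 203--232;
arXiv:1711.02569.

\bibitem{Dy18} W. Dybalski, Asymptotic observables in gapped quantum spin
systems, \emph{Commun. Math. Phys.} \textbf{357} (2018), 231--248;
arXiv:1608.08750.

\bibitem{Ha58} R. Haag, Quantum field theories with composite particles and
asymptotic conditions, \emph{Phys. Rev.} \textbf{112} (1958), 669--673.

\bibitem{HPR} A. Hebbar, T. Pochart and B. C. van Rees, Why $S$ exists: the
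Haag-Ruelle theory, arXiv:2611.38145.

\bibitem{He65} K. Hepp, On the connection between the LSZ and Wightman quantum
field theory, \emph{Commun. Math. Phys.} \textbf{1} (1965), 95--111.

\bibitem{LR72} E. H. Lieb and D. W. Robinson, The finite group velocity of
quantum spin systems, \emph{Commun. Math. Phys.} \textbf{28} (1972), 251--257.

\bibitem{NOS06} B. Nachtergaele, Y. Ogata and R. Sims, Propagation of
correlations in quantum lattice systems, \emph{J. Stat. Phys.} \textbf{124}
(2006), 1--13.

\bibitem{Ru62} D. Ruelle, On the asymptotic condition in quantum field theory,
\emph{Helv. Phys. Acta} \textbf{35} (1962), 147--163.

\bibitem{SW} R. F. Streater and A. S. Wightman, \emph{PCT, Spin and Statistics,
and All That}, Princeton University Press, 2000.

\bibitem{Ya04} D. A. Yarotsky, Quasi-particles in weak perturbations of
non-interacting quantum lattice systems, preprint, 2004.

\end{thebibliography}
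\end{document}
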